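\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\al}{\alpha}
\newcommand{\conf}{\textup{conf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, by comparison with the free wave kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the 2-D equation $\p_t^2u-\Delta u+\f{\mu}{t}\p_tu=|u|^p$ with $\mu\in(0,1)\cup(1,2)$ and $p\ge\f{\mu+5}{\mu+1}$, He, Li and Yin [arXiv:2503.19438] derived a small data global existence theorem from weighted Strichartz estimates for generalized Tricomi operators. We give a short proof, which also covers $\mu=1$. After multiplication of $u$ by $t^{\mu/2}$, the fundamental solution is an elementary function lying between zero and the free wave kernel. The ordinary Strichartz estimates and one contraction then suffice. For part of the parameter range the Sobolev index printed in that theorem is too low, and the statement is false. We prove the theorem with the printed indices wherever it is true. In the remaining cases we give counterexamples and prove it with the optimal index.
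\end{abstract}

\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:u}
\left\{\enspace
\begin{aligned}
&\p_t^2u-\Delta u+\f{\mu}{t}\,\p_tu=|u|^p, &&(t,x)\in\HH:=[1,\infty)\times\R^2,\\
&u(1,x)=u_0(x),\quad \p_tu(1,x)=u_1(x), &&x\in\R^2,
\end{aligned}
\right.
\end{equation}
where $\mu>0$, $p>1$, and $u_0,u_1\in C_0^\infty(B(0,M))$ are real-valued. The radius $M>1$ is fixed, and all constants may depend on it. A global weak solution is a function $u\in L^p_{loc}(\HH)$ such that, for all $\varphi\in C_0^\infty(\HH)$,
\begin{equation}\label{eq:weak}
\iint_\HH u\Big(\p_t^2\varphi-\Delta\varphi-\p_t\f{\mu\varphi}{t}\Big)
=\iint_\HH|u|^p\varphi+\int_{\R^2}\big((u_1+\mu u_0)\varphi-u_0\p_t\varphi\big)\big|_{t=1}\,dx.
\end{equation}

Let $p_s(z)$ be the positive root of $(z-1)p^2-(z+1)p-2=0$. When $1<p\le\max\{p_s(2+\mu),2\}$, small solutions of \eqref{eq:u} can blow up, see \cite{IS,Wak} and the references in \cite{HLY}. The converse question comes from \cite{DLR,IKTW}.

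\smallskip
{\bf Question.} {\it Do small data give global solutions of \eqref{eq:u} when $p>\max\{p_s(2+\mu),2\}$?}
\smallskip

With $p_{\conf}=\f{\mu+5}{\mu+1}$, the following ranges have been treated:

$\bullet$ $p>2$ with $\mu\ge3$ in \cite{DA}, with $\mu=2$ in \cite{DLR}, and with $\mu>2$ in \cite{LY};

$\bullet$ $p_s(2+\mu)<p<p_{\conf}$ with $\mu\in(0,1)\cup(1,2)$, by Li, Wang and Yin \cite{LWY};

$\bullet$ $p\ge p_{\conf}$ with $\mu\in(0,1)\cup(1,2)$, by He, Li and Yin \cite[Theorem 1.1]{HLY}.

\smallskip
Our aim is a simple proof of the last result. Its statement needs a correction, which is governed by the index
\begin{equation}\label{eq:sstar}
s_*(p)=\max\Big\{\f34-\f{3}{2p},\ \ \f34-\f1{p-1},\ \ 1-\f2{p-1}\Big\},\qquad p>2.
\end{equation}
The three entries give the maximum for $p\le3$, $3\le p\le5$ and $p\ge5$, respectively. The relevant regularity condition is
\begin{equation}\label{R}
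s\ge s_*(p)\quad\text{and}\quad (p,s)\ne(3,\tfrac14).\tag{R}
\end{equation}
Denote by ${\rm G}(s,r)$ the following assertion:

\smallskip
{\it There is $\ve_0>0$ such that $\|u_0\|_{H^s}+\|u_1\|_{H^{s-|\mu-1|}}\le\ve_0$ implies that \eqref{eq:u} has a global weak solution $u\in L^r(\HH)$.}
\smallskip

The estimates of \cite{HLY} are carried out in the Tricomi variables, which up to normalization are
\begin{equation}\label{eq:tricomi}
T=t^{|\mu-1|},\qquad X=|\mu-1|x,\qquad U(T,X)=t^{\max\{\mu-1,0\}}u(t,x).
\end{equation}
We use these variables only to state conclusions.

\begin{theorem}\label{thm1}
Let $p\ge p_{\conf}$, $\mu_0=\f{\sqrt{17}-1}{2}$ and $p_1=\f{3\mu-1}{3-\mu}$.

(i) Let $\mu\in(0,1)$, $s=1-\f2{p-1}$ and $r=\f{(3-\mu)(p^2-1)}{2((1-\mu)p+1+\mu)}$. Then ${\rm G}(s,r)$ holds if and only if $p\ge5$.

(ii) Let $\mu\in(1,\mu_0]$, $s=1-\f{3-\mu}{1+\mu}\cdot\f2{p-1}$ and $r=\f{(\mu+1)^2(p^2-1)}{2(\mu^2-1)(p-1)+4(3-\mu)}$. Then ${\rm G}(s,r)$ holds if and only if $s$ satisfies \eqref{R}.

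(iii) Let $\mu\in(\mu_0,2)$.

(iii-a) Let $p<p_1$, $\delta>0$ and $\psi_\mu(T)=(\mu-1)T^{\f1{\mu-1}}$. There is $\ve_0>0$ such that, if $\|u_0\|_{W^{\f{\mu+1}2+\delta,1}}+\|u_1\|_{W^{\f{3-\mu}2+\delta,1}}\le\ve_0$, then \eqref{eq:u} has a global weak solution, and
\begin{equation}\label{eq:iiia}
\big(1+\big|\psi_\mu^2(T)-|X|^2\big|\big)^\gamma U\in L^{p+1}(\HH)\quad\text{for every }\gamma<\f{(3-\mu)p-3(\mu-1)}{2(p+1)}.
\end{equation}

(iii-b) Let $p\ge p_1$, $s=1-\f{2(\mu-1)}{p-1}$ and $r=\f{\mu+1}{2(\mu-1)}(p-1)$. Then ${\rm G}(s,r)$ holds.

Moreover, for all $(\mu,p)$ in (i), (ii) and (iii-b), ${\rm G}(\tilde s,r)$ holds with the same $r$ for every $\tilde s$ satisfying \eqref{R}, and the solution also satisfies $U\in L^r(\HH)$. When ${\rm G}(s,r)$ fails, no other $\tilde s$ is possible.
\end{theorem}

\begin{remark}
{\it In \cite{HLY}, ${\rm G}(s,r)$ is asserted in (i) and (ii) for all $p\ge p_{\conf}$. By Theorem \ref{thm1}, this is false in (i) for $p<5$. In (ii) it is true for all $p\ge p_{\conf}$ exactly when $\mu\ge\f{\sqrt{273}-11}{4}\approx1.38$. The discrepancy can be traced to the symbol bounds in the proof of \cite[Lemma 2.1]{HLY}, which contain a gain of derivatives. That gain belongs to data posed at the degenerate time $T=0$. It cannot hold for data posed at $T=1$, where the solution operator is the identity.

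The correction concerns only the norm in which the data are small. For data $\ve(f,g)$ with fixed $f,g\in C_0^\infty$ and small $\ve$, Theorem \ref{thm1} gives global existence and the stated integrability in the whole range of $(\mu,p)$.}
\end{remark}

\begin{remark}\label{rem:weight}
{\it The same letters are used in \cite{HLY} for $(t,x,u)$ and $(T,X,U)$. Part (iii-a) is obtained there by substituting parameters into a theorem on the Tricomi equation, so its meaning is \eqref{eq:iiia}. If one reads it with $(t,x,u)$ in place of $(T,X,U)$, then it is true exactly for $\gamma<\f{\mu^2-1}4-\f{\mu-1}{p+1}$. We prove this at the end of Section \ref{sec4}.}
\end{remark}

In place of \eqref{eq:tricomi} we use the Liouville transformation $w=t^{\mu/2}u$, as in \cite{Wirth,DLR}. From now on $0<\mu<2$. Put
\[
\nu=\f{|\mu-1|}2\in\big[0,\tfrac12\big),\qquad \al=\f{\mu(p-1)}2,\qquad P=\p_t^2-\Delta+\Big(\f14-\nu^2\Big)t^{-2}.
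\]
Then \eqref{eq:u} becomes
\begin{equation}\label{eq:w}
Pw=t^{-\al}|w|^p,\qquad (w,\p_tw)|_{t=1}=(w_0,w_1):=\big(u_0,\,u_1+\tfrac\mu2u_0\big).
\end{equation}
From \eqref{eq:w} we obtain the following two results. Theorem \ref{thm1} follows from them by comparing exponents.

\begin{theorem}[Global existence]\label{thm2}
Let $0<\mu<2$ and $p\ge p_{\conf}$, and let $s$ satisfy \eqref{R}. There is $\ve_0>0$ such that, if $\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}\le\ve_0$, then \eqref{eq:u} has a global weak solution $u$, supported in $\{|x|\le t+M\}$, with the following properties.

(a) $u\in L^r(\HH)$ for $r_0\le r\le\infty$, where $r_0=\max\{p+1,\f32(p-1)\}$.

(b) If $\mu>1$, $2\le q<\infty$, $-\f1q<\gamma<\min\{\f12,\f{3-\mu}2-\f1q\}$ and $\eta>0$, then
\begin{equation}\label{eq:decay}
\big\|\big(1+\big|t^2-|x|^2\big|\big)^\gamma u(t)\big\|_{L^q(\R^2)}\le Ct^{\gamma-\f{\mu+1}2+\f1q+\eta},
\end{equation}
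where $C$ may depend on the data.
\end{theorem}

\begin{theorem}[Necessity of \eqref{R}]\label{thm3}
Let $0<\mu<2$ and $2<p<5$, and suppose that $s$ does not satisfy \eqref{R}. Then there are $u_0,u_1\in C_0^\infty(B(0,1))$, with $\|u_0\|_{H^s}+\|u_1\|_{H^s}$ arbitrarily small, for which \eqref{eq:u} has no global weak solution.
\end{theorem}

Let us describe the proofs and their sources. The argument of \cite{HLY}, the only earlier one we know for this range, uses Fourier integral representations for the Tricomi operator, four weighted Strichartz estimates (three of them from \cite{LWY}), a fractional chain rule and separate iterations for different parameters. We replace these by one inequality,
\[
0\le E\le E_0,
\]
between the fundamental solutions of $P$ and of $\p_t^2-\Delta$. It transfers every Lebesgue space estimate for the free Duhamel operator to $P$. The solution is then constructed in a single space $L^q_tL^\rho_x$, without weights or derivatives. Properties (a) and (b) are derived afterwards and need no further smallness. Beyond textbook facts, we quote only the Strichartz estimates for the free wave equation. The positivity of $E$ also yields Theorem \ref{thm3}, which is not used in the existence proof.

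We claim no novelty for the formula for $E$. Up to conjugation it is a retarded Green function of three-dimensional de Sitter space, and representation formulas in all dimensions are given in \cite{YG,Pal}. Arguments based on positive kernels go back to John \cite{John}. Li and Yin \cite{LY3} recently used one for the 3-D equation with $\f{14}5\le\mu<3$. There the potential has the opposite sign and can be treated as a positive source. Inui and Mizutani \cite{IM} transferred the free Strichartz estimates to operators like $P$ at the energy level. The indices in \eqref{eq:sstar} and the iteration in mixed Lebesgue spaces come from the undamped theory of Lindblad and Sogge \cite{LS}. The proof of Theorem \ref{thm3} combines Knapp's example, John's iteration of lower bounds, and the test function method (see \cite{Zhang}).

\section{The fundamental solution and Strichartz estimates}\label{sec2}

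The free kernel is $E_0(t,x)=\f1{2\pi}(t^2-|x|^2)^{-1/2}$ for $|x|<t$, and $0$ otherwise. For $t>\tau\ge1$ set
\[
Z=\f{t^2+\tau^2-|x|^2}{2t\tau}=1+\f{(t-\tau)^2-|x|^2}{2t\tau}.
\]
When $|x|<t-\tau$, write $Z=\cosh\sigma$ with $\sigma>0$, and define
\begin{equation}\label{eq:E}
E(t,\tau,x)=\f{\cosh\nu\sigma}{2\pi\sqrt{t\tau}\,\sinh\sigma}=\f{\cosh\nu\sigma}{\cosh(\sigma/2)}\,E_0(t-\tau,x).
\end{equation}
The two expressions agree because $(t-\tau)^2-|x|^2=4t\tau\sinh^2(\sigma/2)$. Put $E=0$ for $|x|\ge t-\tau$. Since $0\le\nu<\f12$,
\begin{equation}\label{eq:dom}
0\le E(t,\tau,x)\le E_0(t-\tau,x).
\end{equation}

\begin{lemma}\label{lem1}
For $F\in L^1_{loc}(\HH)$, the unique weak solution in $L^1_{loc}(\HH)$ of $Pw=F$ with zero data at $t=1$ is
\[
KF(t)=\int_1^tE(t,\tau,\cdot)*F(\tau)\,d\tau.
\]
\end{lemma}

\begin{proof}
Fix $\tau$. From $\p_tZ=\f1\tau-\f Zt$ and $\nabla Z=-\f{x}{t\tau}$ we get
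\[
(\p_tZ)^2-|\nabla Z|^2=\f{Z^2-1}{t^2},\qquad \p_t^2Z-\Delta Z-\f{\p_tZ}{t}=\f{3Z}{t^2}.
\]
Also $dZ\ne0$ for $t>\tau$. In this region the chain rule therefore gives, for every $f\in\mathcal D'(\R)$,
\begin{equation}\label{eq:ode}
P\big(t^{-1/2}f(Z)\big)=t^{-5/2}\big((Z^2-1)f''+3Zf'+(1-\nu^2)f\big)(Z).
\end{equation}
Let $g(\cosh\sigma)=\int_0^\sigma\cosh(\nu z)\,dz$ for $\sigma\ge0$, and $g=0$ on $(-\infty,1)$. On $(1,\infty)$ the identity $\p_\sigma^2g=\nu^2g$ reads
\[
\big((Z^2-1)g'\big)'-Zg'-\nu^2g=0.
\]
Both $g$ and $(Z^2-1)g'$ are locally absolutely continuous on $\R$, so this equation holds in $\mathcal D'(\R)$. Differentiating it shows that \eqref{eq:ode} vanishes for $f=g'$. As $E=g'(Z)/(2\pi\sqrt{t\tau})$, we have $PE=0$ for $t>\tau$.

The ratio $\cosh(\nu\sigma)/\cosh(\sigma/2)$ is even and analytic in $\sigma$. Hence it equals $R(Z-1)$, where $R$ is smooth on $[0,\infty)$ and $R(0)=1$. For $\phi\in C_0^\infty(\R^2)$,
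\[
E(t,\tau,\cdot)*\phi(x)=\f{t-\tau}{2\pi}\int_{|y|<1}R\Big(\f{(t-\tau)^2(1-|y|^2)}{2t\tau}\Big)\f{\phi(x-(t-\tau)y)}{\sqrt{1-|y|^2}}\,dy.
\]
This function is smooth up to $t=\tau$, where it has Cauchy data $(0,\phi)$. Duhamel's principle proves the formula for smooth $F$, and \eqref{eq:dom} extends it to $L^1_{loc}$ by approximation. Uniqueness follows by testing against smooth solutions of the backward problem, which have compact support in $\HH$ by finite propagation speed.
\end{proof}

Let $w_L$ be the smooth solution of $Pw_L=0$ with data $(w_0,w_1)$. By Lemma \ref{lem1}, $u\in L^p_{loc}(\HH)$ is a weak solution of \eqref{eq:u} if and only if $w=t^{\mu/2}u$ satisfies
\begin{equation}\label{eq:int}
w=w_L+K(t^{-\al}|w|^p).
\end{equation}

For $0<s<1$, call a pair $(q,\rho)\in[2,\infty]^2$ {\it $s$-admissible} if
\[
\f1q+\f2\rho=1-s,\qquad \f2q+\f1\rho\le\f12,\qquad (q,\rho)\ne(4,\infty).
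\]
Write $L^qL^\rho=L^q([1,\infty);L^\rho(\R^2))$, and let primes denote conjugate exponents. The classical Strichartz estimate states that, if $(q,\rho)$ is $s$-admissible and $(a',b')$ is $(1-s)$-admissible, then
\begin{equation}\label{eq:free}
\|v\|_{L^qL^\rho}\le C\big(\|v(1)\|_{\dot H^s}+\|\p_tv(1)\|_{\dot H^{s-1}}+\|(\p_t^2-\Delta)v\|_{L^aL^b}\big).
\end{equation}
For $\rho,b'<\infty$ this is \cite[Corollary 1.3]{KT}. The homogeneous estimate with $\rho=\infty$ and $4<q<\infty$ is in \cite[Theorem 3]{FW}. In all cases the inhomogeneous estimate follows from the homogeneous ones by duality and the Christ--Kiselev lemma \cite{CK}, since $a<2<q$.

\begin{lemma}\label{lem2}
For exponents as in \eqref{eq:free},
\[
\|KF\|_{L^qL^\rho}\le C\|F\|_{L^aL^b},\qquad \|w_L\|_{L^qL^\rho}\le C\big(\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dom}, $|KF|$ is bounded pointwise by the solution of the free wave equation with source $|F|$ and zero data. This gives the first estimate.

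Let $N=\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}$, and let $v$ be the free wave with data $(w_0,w_1)$. Then
\[
w_L=v-\big(\tfrac14-\nu^2\big)K(t^{-2}v).
\]
The support condition gives $|\hat w_1(\xi)|\le CN$ for $|\xi|\le1$, so $\|w_1\|_{\dot H^{s-1}}+\|w_1\|_{\dot H^{s/2-1}}\le CN$. Thus $\|v\|_{L^qL^\rho}\le CN$ by \eqref{eq:free}. Plancherel's theorem and $|\sin z|\le|z|^{s/2}$ give $\|v(t)\|_{L^2}\le CNt^{s/2}$. Since $v(t)$ is supported in $B(0,t+M)$, H\"older's inequality yields
\[
\|t^{-2}v(t)\|_{L^{2/(2-s)}}\le CNt^{-1-s/2},
\]
which is integrable in $t$. Now apply the first estimate with $(a',b')=(\infty,2/s)$.
\end{proof}

The next elementary lemma is needed only for Theorem \ref{thm2}(b).

\begin{lemma}\label{lem3}
Let $\kappa>0$ and $D\ge1$. Suppose that $\|G(t)\|_{W^{1,1}}\le t^{-1-\kappa}$, and that $G(t)=0$ for $t<D$. Then, for $1\le k<2\le q<\infty$ and $\eta>0$,
\begin{gather}
\|KG(t)\|_{L^\infty}\le CD^{-\kappa}t^{-\f12},\qquad \|KG(t)\|_{W^{1,k}}\le CD^{-\kappa}t^{\f2k-1},\label{eq:d1}\\
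\|KG(t)\|_{L^q}\le CD^{-\kappa}t^{\f1q-\f12+\eta},\label{eq:d2}
\end{gather}
with $C$ independent of $D$.
\end{lemma}

\begin{proof}
For $\phi\in W^{1,1}(\R^2)$, let $m(\lambda)$ be the integral of $|\phi|$ over the circle $|y-x|=\lambda$. Then $\|m\|_{L^1}=\|\phi\|_{L^1}$, and integration along rays gives $\|m\|_{L^\infty}\le\|\nabla\phi\|_{L^1}$. Hence
\[
E_0(t,\cdot)*|\phi|(x)\le t^{-\f12}\int_0^t\f{m(\lambda)}{\sqrt{t-\lambda}}\,d\lambda\le Ct^{-\f12}\|\phi\|_{W^{1,1}}.
\]
For $t\ge D$, splitting at $\tau=t/2$ gives $\int_D^t(t-\tau)^{-1/2}\tau^{-1-\kappa}d\tau\le CD^{-\kappa}t^{-1/2}$. With \eqref{eq:dom}, this proves the first bound in \eqref{eq:d1}. The second follows from Young's inequality, since $K$ commutes with $\nabla$ and $\|E_0(t,\cdot)\|_{L^k}=C_kt^{2/k-1}$. H\"older's inequality between these two bounds, with $k$ close to $2$, gives \eqref{eq:d2}.
\end{proof}

\section{Proof of Theorems \ref{thm2}--\ref{thm3}}\label{sec3}

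\begin{proof}[Proof of Theorem \ref{thm2}]
The hypothesis $p\ge p_{\conf}$ implies $p>2$, and it is equivalent to
\begin{equation}\label{eq:conf}
\al+\f{p-1}2\ge2.
\end{equation}
Lowering $s$ weakens the assumption on the data. So we take $s=s_*(p)$ if $p\ne3$, and $\f14<s<\f13$ if $p=3$. Then $s\ne\f14$ and $0<s<1-\f2p$, and $s<\f12$ when $p<5$.

\smallskip
{\bf Step 1. Existence.} Define
\[
\f1b=\min\Big\{1,\f{7-4s}6\Big\},\qquad \f1a=3-s-\f2b,\qquad \rho=pb,\qquad \f1q=1-s-\f2\rho>0.
\]
The pair $(\f1{a'},\f1{b'})$ equals $(s,0)$ if $s<\f14$, and $(\f{1-s}3,\f{4s-1}6)$ if $s>\f14$. So $(a',b')$ is $(1-s)$-admissible. The inequality $\f2q+\f1\rho\le\f12$ reads $p(3-4s)\le\min\{6,7-4s\}$, which says that $s$ is at least the first two entries in \eqref{eq:sstar}. So $(q,\rho)$ is $s$-admissible.

Next, put
\[
\theta=\f1a-\f pq=2-(p-1)(1-s).
\]
If $p\ge5$, then $\theta=0$. If $p<5$, then $0<\theta<2-\f{p-1}2\le\al$ by \eqref{eq:conf}. In both cases $t^{-\al}\in L^{1/\theta}(1,\infty)$. With $S=L^qL^\rho$, H\"older's inequality gives
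\begin{equation}\label{eq:lip}
\big\|t^{-\al}(|w|^p-|\tilde w|^p)\big\|_{L^aL^b}\le C\big(\|w\|_S+\|\tilde w\|_S\big)^{p-1}\|w-\tilde w\|_S.
\end{equation}
By Lemma \ref{lem2}, $\|w_L\|_S\le C_0\ve_0$. For small $\ve_0$, the right side of \eqref{eq:int} therefore maps the ball $\|w\|_S\le2C_0\ve_0$ to itself, with Lipschitz constant at most $\f12$. Its fixed point $w$ gives a global weak solution. It is supported in $\{|x|\le t-1+M\}$, because the Picard iterates starting from $0$ are.

\smallskip
{\bf Step 2. Proof of (a).} From here on, constants may depend on the data. Let $F=t^{-\al}|w|^p$ and $\delta_hw=w(t,x+h)-w(t,x)$ for $|h|\le1$. Then $\delta_hw=\delta_hw_L+K\delta_hF$. The data are smooth, so Lemma \ref{lem2} bounds every $s$-admissible norm of $\delta_hw_L$ by $C|h|$. Translates of $w$ lie in the ball of Step 1, and hence
\[
\|\delta_hw\|_S\le C|h|+\tfrac12\|\delta_hw\|_S.
\]
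By \eqref{eq:lip} it follows that $\|\delta_hF\|_{L^aL^b}\le C|h|$. Applying Lemma \ref{lem2} again and letting $h\to0$, we conclude that all $s$-admissible norms of $w$ and $\nabla w$ are finite. In particular,
\begin{equation}\label{eq:bdd}
w\in L^\infty W^{1,\ell}\subset L^\infty(\HH),\qquad \ell=\f2{1-s}\in(2,p).
\end{equation}
Thus $u=t^{-\mu/2}w$ is bounded, and it remains to show that $u\in L^{r_0}(\HH)$.

If $p\ge5$, then $r_0=\f32(p-1)$ and $(r_0,r_0)$ is $s$-admissible.

If $p\le3$, then $\mu\ge1$ and $r_0=p+1$. It suffices to note that $w\in L^\infty L^{p+1}$ by \eqref{eq:bdd}.

If $3<p<5$, then $\rho=\f32(p-1)<p+1=r_0$ and $\f1q=\f14-\f1{3(p-1)}<\f1{p+1}$. Hence $w\in L^qW^{1,\rho}\subset L^qL^{p+1}$. H\"older's inequality in $t$ gives $u\in L^{p+1}(\HH)$, because by \eqref{eq:conf}
\[
\f\mu2+\f1q-\f1{p+1}\ge\f5{3(p-1)}-\f14-\f1{p+1}=\f{(5-p)(3p+7)}{12(p^2-1)}>0.
\]

\smallskip
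{\bf Step 3. Proof of (b).} Now $\mu>1$, so $\nu>0$ and $\al\ge\f{2\mu}{\mu+1}>1$. In this step $q$ is the exponent in (b). Choose $\varphi\in C_0^\infty([1,2)\times B(0,M))$ with Cauchy data $(w_0,w_1)$. Then $w=\varphi+KG$, where $G=F-P\varphi$. For $1\le k\le p$,
\begin{equation}\label{eq:F}
\|F(t)\|_{W^{1,1}}\le Ct^{-\al}\|w(t)\|_{L^\infty}^{p-k}\|w(t)\|_{W^{1,k}}^k.
\end{equation}
Taking $k=\ell$ and using \eqref{eq:bdd}, we get $\|G(t)\|_{W^{1,1}}\le Ct^{-\al}$. So $w$ obeys the bounds \eqref{eq:d1} with $D=1$. Insert them in \eqref{eq:F} with $k<2$. As $k\to2$, the resulting exponent of $t$ tends to $-\al-\f{p-2}2$, which is at most $-\f32$ by \eqref{eq:conf}. Therefore
\[
\|G(t)\|_{W^{1,1}}\le C_\kappa t^{-1-\kappa}\qquad\text{for every }\kappa<\tfrac12.
\]
Fix $\kappa$ with $\max\{\gamma,\f12-\nu\}<\kappa<\f12$.

For $D=2^jM$, $j\ge0$, let $A_D=\{x:8D\le t-|x|<16D\}$. This set has area at most $CtD$. On it, $\varphi=0$ and $1+|t^2-|x|^2|$ is comparable to $tD$. We split $G$ at time $\tau=D$. The part with $\tau\ge D$ is covered by \eqref{eq:d2}. If $\tau<D$, $|y|\le\tau+M$ and $x\in A_D$, then $t-\tau-|x-y|\ge4D$ and $t-\tau\ge t/2$. At $(t,\tau,x-y)$ we thus have $Z\ge1+D/\tau\ge2$, and \eqref{eq:E} gives
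\[
E(t,\tau,x-y)\le C(t\tau)^{-\f12}(\tau/D)^{1-\nu}.
\]
On $A_D$, the part with $\tau<D$ therefore contributes at most
\[
Ct^{-\f12}D^{\nu-1}\int_1^\infty\tau^{\f12-\nu}\tau^{-1-\kappa}\,d\tau\le Ct^{-\f12}D^{\nu-1}
\]
to $|w|$. Altogether,
\[
\big\|\big(1+\big|t^2-|x|^2\big|\big)^\gamma w(t)\big\|_{L^q(A_D)}\le Ct^{\gamma+\f1q-\f12+\eta}\big(D^{\gamma-\kappa}+D^{\gamma+\nu-1+\f1q}\big).
\]
Both powers of $D$ are negative, since $1-\nu=\f{3-\mu}2$. So we can sum over $D$.

The rest of the support of $w(t)$ lies in $\{|t-|x||\le8M\}$. There $|w|\le Ct^{-1/2}$, and the integral of $(1+|t^2-|x|^2|)^{\gamma q}$ over this set is at most $Ct^{1+\gamma q}$, because $\gamma q>-1$. Multiplying by $t^{-\mu/2}$ gives \eqref{eq:decay}.
\end{proof}

We turn to the counterexamples.

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $s_*(p)>0$, we may assume $s\ge0$. Fix $\ve>0$ and $\chi\in C_0^\infty(B(0,1))$ with $\chi\ge0$ and $\chi=1$ on $B(0,\f12)$. For $0<h<1$ let
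\[
u_0(x)=A\chi\big(x_1/h,\,x_2/\sqrt h\big),\qquad A=\ve h^{s-\f34},\qquad u_1=-\tfrac\mu2u_0.
\]
Then $w_1=0$ and $\|u_0\|_{H^s}+\|u_1\|_{H^s}\le C\ve$. Suppose that a global weak solution exists for every $h$. Below, constants may depend on $\ve$ but not on $h$.

\smallskip
{\bf Step 1. An upper bound.} Let $\Omega=[1,2]\times B(0,1)$. Take $\zeta\in C_0^\infty(\HH)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Omega$, and put $\varphi=\zeta^4$ in \eqref{eq:weak}. The derivatives of $\varphi$ of order at most two are bounded by $C\zeta^2\le C\zeta^{4/p}$. So $I=\iint|u|^p\zeta^4$ satisfies $I\le CI^{1/p}+C$, whence
\begin{equation}\label{eq:upper}
\iint_\Omega|w|^p\le C.
\end{equation}

{\bf Step 2. Lower bounds.} The function $v=\f12\sum_\pm u_0(x_1\pm(t-1),x_2)$ has the same Cauchy data as $w_L$. We have $|Pv|\le CA/h$, and $Pv$ is supported in the two slabs $|x_1\pm(t-1)|\le h$. Since $\int_\R E_0\,dx_2\le\f12$, \eqref{eq:dom} gives
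\begin{equation}\label{eq:knapp}
|w_L-v|=|KPv|\le CA(t-1).
\end{equation}
Let $z_\pm=t-1\pm x_1$, and fix an integer $J\ge1$. For $0\le j\le J$ and $h\le H\le1$ define
\[
Q_j(H)=\big\{(t,x):\ z_+,\ z_-/H\in[4jd,(4j+1)d],\ \ |x_2|\le d\sqrt H\big\}.
\]
This box has volume $d^3H^{3/2}$. Choose $d>0$, independent of $h$, so small that $(4J+1)d\le\f14$. Then all the boxes lie in $\Omega$, and $v\ge A/2$ on each $Q_j(h)$. After decreasing $d$, \eqref{eq:knapp} gives $w_L\ge A/4$ on each $Q_j(h)$.

Let $j<J$, $(\tau,y)\in Q_j(h)$ and $(t,x)\in Q_{j+1}(H)$. From the first point to the second, the increment of $z_+$ lies in $[3d,1]$, that of $z_-$ lies in $[3dH,H]$, and $|x_2-y_2|\le2d\sqrt H$. Hence $t>\tau$ and $0<(t-\tau)^2-|x-y|^2\le H$. By \eqref{eq:E}, $E(t,\tau,x-y)\ge cH^{-1/2}$. Put $m_j=\iint_{Q_j(h)}|w|^p$. As $E\ge0$, equation \eqref{eq:int} gives $w\ge w_L$ and
\begin{equation}\label{eq:lower}
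w-w_L\ge cH^{-\f12}m_j\quad\text{on }Q_{j+1}(H).
\end{equation}
In particular, with $H=h$,
\begin{equation}\label{eq:rec}
m_0\ge cA^ph^{\f32},\qquad m_{j+1}\ge ch^{\f{3-p}2}m_j^p.
\end{equation}

{\bf Step 3. The limit $h\to0$.} At least one of the following cases occurs.

If $s<\f34-\f3{2p}$, then $m_0\to\infty$.

If $s=\f34-\f1{p-1}-\omega$ with $\omega>0$, then \eqref{eq:rec} gives $m_j\ge c_jh^{\f{p-3}{2(p-1)}-\omega p^{j+1}}$ by induction. So $m_J\to\infty$ if $J$ was chosen large enough.

If $(p,s)=(3,\f14)$, then $m_0\ge c$. The boxes $Q_1(H)$ with dyadic $H\in[h,1]$ are disjoint, so \eqref{eq:lower} gives $\iint_\Omega|w-w_L|^3\ge c\log(1/h)$. On the other hand, $w_L$ is bounded in $L^3(\Omega)$ by Lemma \ref{lem2}, since $(12,3)$ is $\f14$-admissible.

Each case contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
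We check below that $r\ge r_0$ in (i), (ii) and (iii-b). Since $H^s\subset H^{s-|\mu-1|}\subset H^{s-1}$, Theorem \ref{thm2} then gives ${\rm G}(\tilde s,r)$ whenever $\tilde s$ satisfies \eqref{R}. For $p<5$, Theorem \ref{thm3} gives the converse. For $p\ge5$, each of the three stated indices $s$ is at least $1-\f2{p-1}=s_*(p)$. Thus in all three cases ${\rm G}(s,r)$ is equivalent to \eqref{R}, and it can fail only if $p<5$.

\subsubsection*{Part 1. $\mu\in(0,1)$}

Here $r\ge p+1$ is equivalent to $(\mu+1)(p-1)\ge4$, that is, to $p\ge p_{\conf}$. Also $r\ge\f32(p-1)$ is equivalent to $p\ge2$. The index $s=1-\f2{p-1}$ satisfies \eqref{R} exactly when $p\ge5$. Finally, $u\in L^r$ implies $U\in L^r$, since $dT\,dX=Ct^{-\mu}dt\,dx$.

\subsubsection*{Part 2. $\mu\in(1,2)$}

Note that $p_1\le p_{\conf}$ exactly when $\mu\le\mu_0$. So $p\ge p_1$ in both (ii) and (iii-b).

\smallskip
{\it The exponent $r$.} In (ii), $r\ge p+1$ is again equivalent to $(\mu+1)(p-1)\ge4$. The inequality $r\ge\f32(p-1)$ is equivalent to
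\[
(2-\mu)(\mu+1)(p-1)+(\mu+1)^2\ge9-3\mu,
\]
and the left side is at least $9-2\mu+\mu^2$. In (iii-b), $r\ge p+1$ is equivalent to $p\ge p_1$, and $r\ge\f32(p-1)$ to $\mu\le2$.

\smallskip
{\it The regularity in (iii).} For $2<p<5$, the differences between $\f{p-1}{p+3}$ and the first two entries of \eqref{eq:sstar} are
\[
\f{p^2-7p+18}{4p(p+3)}>0\qquad\text{and}\qquad\f{(p-5)^2}{4(p-1)(p+3)}>0.
\]
Since $2<p_1<5$ in (iii), it follows that
\begin{equation}\label{eq:p1}
s_*(p_1)<\f{p_1-1}{p_1+3}=\f{\mu-1}2=1-\f{2(\mu-1)}{p_1-1}.
\end{equation}
The function
\[
(p-1)(1-s_*(p))=\min\Big\{\f{(p-1)(p+6)}{4p},\ \f{p+3}4,\ 2\Big\}
\]
is nondecreasing, and by \eqref{eq:p1} it exceeds $2(\mu-1)$ at $p_1$. Hence $s>s_*(p)$ throughout (iii-b), and ${\rm G}(s,r)$ holds.

In (iii-a) take $s=\f{\mu-1}2$. Then $s>s_*(p_1)>s_*(p)$. The bound $|\hat f(\xi)|\le C(1+|\xi|)^{-\lambda-\delta}\|f\|_{W^{\lambda+\delta,1}}$ shows that $W^{\lambda+\delta,1}(\R^2)\subset H^{\lambda-1}(\R^2)$ for $\lambda>0$. So $u_0$ is small in $H^s$, and $u_1$ is small in $H^{\f{1-\mu}2}\subset H^{s-1}$. Theorem \ref{thm2} now gives a global weak solution.

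\smallskip
{\it The integrability of $U$.} By \eqref{eq:tricomi}, $\psi_\mu^2(T)-|X|^2=(\mu-1)^2(t^2-|x|^2)$ and $dT\,dX=Ct^{\mu-2}dt\,dx$. Let $2\le q<\infty$ and
\begin{equation}\label{eq:gamma}
\gamma<\min\Big\{\f12,\ \f{3-\mu}2-\f\mu q\Big\}.
\end{equation}
The right side exceeds $-\f1q$, and the weight increases with $\gamma$. So we may assume $\gamma>-\f1q$. For small $\eta$, \eqref{eq:decay} gives
\[
\iint_\HH\big(1+\big|\psi_\mu^2(T)-|X|^2\big|\big)^{\gamma q}|U|^q\,dT\,dX
\le C\int_1^\infty t^{\,q(\gamma-\f{3-\mu}2+\eta)+\mu-1}\,dt<\infty.
\]
In (ii) and (iii-b) we have $r\ge p_1+1=\f{2\mu+2}{3-\mu}$. So \eqref{eq:gamma} holds with $q=r$ and $\gamma=0$, and $U\in L^r(\HH)$. In (iii-a) take $q=p+1<p_1+1$. Then
\[
\f{(3-\mu)p-3(\mu-1)}{2(p+1)}=\f{3-\mu}2-\f\mu q<\f{3-\mu}{2(\mu+1)}<\f12,
\]
so \eqref{eq:gamma} is exactly the range in \eqref{eq:iiia}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:weight}]
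Let $q=p+1$. On $\{|x|\le t+M\}$, the weight $1+|\psi_\mu^2(t)-|x|^2|$ is comparable to $t^{2/(\mu-1)}$. So \eqref{eq:decay} with $\gamma=0$ gives the weighted integrability of $u$ when $\f{2\gamma}{\mu-1}<\f{\mu+1}2-\f2q$, which is the stated range.

Conversely, take $u_0=0$ and $0\le u_1\not\equiv0$. By \eqref{eq:int} and \eqref{eq:E}, every weak solution satisfies $w\ge E(t,1,\cdot)*u_1\ge ct^{-1/2}$ for $M+2\le t-|x|\le M+3$. For large $t$ this annulus has area comparable to $t$. Hence the weighted integral diverges when $\f{2\gamma}{\mu-1}\ge\f{\mu+1}2-\f2q$.
\end{proof}

\end{document}
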